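\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Trt}{\widetilde{\Tr}}
\newcommand{\TRb}{\overline{\TR}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}
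\title[A short proof of the classification of traces and hypertraces]
{A short proof of the classification of traces and hypertraces on
classical pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed connected manifold of dimension $n>1$. Lesch and Neira
Jim\'enez determined the hypertraces on the space $\CL^a(M)$ of classical
pseudodifferential operators of any real order $a$, and the traces on
$\CL^a(M)$ for integers $a\le0$. We give a short proof of their theorem. An
average over $\SO(n)$ and a radial integral write a complete symbol exactly as
a divergence, as soon as one local obstruction vanishes. No smoothing remainder
occurs, so neither asymptotic summation nor any theorem on commutators of
smoothing operators is needed. The obstruction is a density on $M$, and when
its integral is zero it is removed by one explicit commutator.
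\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the theorem}

Let $M$ be a closed connected riemannian manifold, $n=\dim M>1$. For $a\in\R$
let $\CL^a(M)$ be the space of classical pseudodifferential operators whose
symbols have homogeneous components of degrees $a,a-1,\dots$. The leading
symbol map $\sigma_a:\CL^a(M)\to C^\infty(S^*M)$ is onto, with kernel
$\CL^{a-1}(M)$. We write $[V,W]$ for the linear span of the commutators $[A,B]$
with $A\in V$, $B\in W$. A linear functional on $\CL^a(M)$ is a
\emph{hypertrace} if it vanishes on $[\CL^0(M),\CL^a(M)]$, and a
\emph{pretrace} if it vanishes on $[\CL^{a/2}(M),\CL^{a/2}(M)]$. For
$a\in\Z_{\le0}$ it is a \emph{trace} if it vanishes on $[\CL^a(M),\CL^a(M)]$.

The basic examples are the residue trace $\Res$ of \textsc{Guillemin}
\cite{Gui85} and \textsc{Wodzicki} \cite{Wod87b}, and the canonical trace $\TR$
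of \textsc{Kontsevich} and \textsc{Vishik} \cite{KV}. The latter exists for
$a\notin\Z_{\ge-n}$ and is the Hilbert space trace $\Tr$ for $a<-n$. Uniqueness
of $\Res$ goes back to Wodzicki, see also \textsc{Fedosov}, \textsc{Golse},
\textsc{Leichtnam}, and \textsc{Schrohe} \cite{FGLS}. Uniqueness of $\TR$ is due
to \textsc{Maniccia}, \textsc{Schrohe}, and \textsc{Seiler} \cite{MSS}. Traces on
$\CL^0(M)$ were determined by \textsc{Wodzicki} \cite{Wod87a} and by
\textsc{Lescure} and \textsc{Paycha} \cite{LP}. Unified treatments were given by
\textsc{Paycha} \cite{Pay} and \textsc{Ponge} \cite{Pon10}.

\textsc{Lesch} and \textsc{Neira Jim\'enez} \cite{LN} solved the problem for
every fixed order. In their notation, fix a linear extension $\Trt$ of $\Tr$ from
$\CL^{-n-1}(M)$ to $\CL^0(M)$ and define on $\CL^a(M)$
\begin{equation}\label{eq:TRb}
 \TRb_a:=\begin{cases}
  \TR, & a\in\R\setminus\Z_{\ge-n},\\
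  \Trt,& a\in\Z,\ -n\le a<\frac{1-n}2,\\
  \Res,& a\in\Z,\ a\ge\frac{1-n}2.
 \end{cases}
\end{equation}

\begin{theorem}[{\cite[Thm.\ 1.1]{LN}}]\label{t:main}
\textup{1.} For every $a\in\R$ and every hypertrace $\tau$ on $\CL^a(M)$ there
is a unique pair $\lambda\in\C$, $T\in C^\infty(S^*M)^*$ with
\begin{equation}\label{eq:main1}
 \tau=T\circ\sigma_a+\begin{cases}
  \lambda\,\TRb_a,& a\notin\Z_{>-n},\\
  \lambda\Res,& a\in\Z_{>-n}.
 \end{cases}
\end{equation}

\textup{2.} For every $a\in\Z_{\le0}$ and every trace $\tau$ on $\CL^a(M)$ there
is a unique pair $\lambda\in\C$, $T\in\bigl(\CL^a(M)/\CL^{2a-1}(M)\bigr)^*$ with
\begin{equation}\label{eq:main2}
 \tau=\lambda\,\TRb_a+T\circ\pi_a,
\end{equation}
where $\pi_a$ is the projection onto the quotient.
\end{theorem}

No continuity is assumed, and the star denotes the algebraic dual; for
continuous functionals see Remark \ref{r:cont}.

The proof in \cite{LN} computes the span of Poisson brackets of homogeneous
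functions on a symplectic cone. Induction and asymptotic summation then give a
sum of commutators up to a smoothing operator. This remainder requires two
further results: the description of the commutators of smoothing operators
\cite[Thm.\ A.1]{Gui93}, and the inclusion
$\CL^{-\infty}(M)\subset[\CL^0(M),\CL^{1-n}(M)]$ of \cite{Pon10} or a substitute
for it \cite[Sec.\ 4.4]{LN}.

The work closest to ours is \cite{Pon10}. Following \cite{FGLS} and \cite{MSS},
it uses the fact that a $\xi$--derivative of a symbol corresponds to a commutator
with a coordinate function. Ponge shows that an operator with zero residue density
is a sum of commutators with functions, again up to a smoothing operator
\cite[Sec.\ 3]{Pon10}. He treats the homogeneous components one at a time, handles
degree $-n$ by homogeneous distribution kernels, and sums asymptotically. The
smoothing remainder is then studied separately, as it is in the later paper
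\cite{Pon20}.

We keep the commutators with functions, but we do not split the symbol into
components. The proof has two steps. On $\CL^m(M)$ the relevant functional,
$\Res$ or $\TR$, is by definition the integral of a density $\rho(A)$. First, if
$\rho(A)=0$, an explicit formula writes the complete symbol as a
$\xi$--divergence, so that $A$ is \emph{exactly} a sum of commutators with
functions. The formula is the same for all real $m$. Second, each density of
integral zero is $\rho$ of a single commutator, which we write down.

Apart from the basic calculus and the definitions of $\Res$ and $\TR$, the proof
uses only that a function of mean zero on $M$ is a divergence. Even the trace
properties of $\Res$ and $\TR$ enter only in the converse statement, Corollary
\ref{c:conv}.

Section \ref{s:sym} contains the formula for symbols, and Section \ref{s:op}
recalls the densities. Theorem \ref{t:main} is proved in Section \ref{s:comm}.
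Section \ref{s:vb} is a supplement on vector bundles.

\section{Classical symbols as divergences}\label{s:sym}

\subsection{Integrals over balls}
Let $U\subset\R^n$ be open and $m\in\R$. A smooth function $p$ belongs to
$\CS^m(U\times\R^n)$ if there are smooth functions $p_{m-j}$ on
$U\times(\R^n\setminus\{0\})$, homogeneous of degree $m-j$ in $\xi$, such that
each $r_N:=p-\sum_{j<N}p_{m-j}$ satisfies
\[
 \partial_x^\alpha\partial_\xi^\beta r_N=O(|\xi|^{m-N-|\beta|}),\qquad|\xi|\ge1,
\]
locally uniformly in $x$. Put $c_j(x):=\int_{S^{n-1}}p_{m-j}(x,\cdot)$ and
$I_p(x,R):=\int_{|\xi|\le R}p(x,\xi)\,d\xi$. For $N>m+n$ and $R\ge1$, polar
coordinates give
\begin{equation}\label{eq:ball}
 I_p=\sum_{\substack{0\le j<N\\ j\ne m+n}}\frac{c_j\,R^{m+n-j}}{m+n-j}
   +\res_p\log R+\fp_p-R^n\!\!\int_{|\eta|>1}\!\!r_N(x,R\eta)\,d\eta .
\end{equation}
Here $\res_p=c_{m+n}$ if $m\in\Z_{\ge-n}$, and $\res_p=0$ otherwise. The constant
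term $\fp_p\in C^\infty(U)$ is the cut--off integral of $p$ and does not depend
on $N$. The last term is $O(R^{m+n-N})$, and differentiation under the integral
sign gives the same bound for its derivatives
$\partial_x^\alpha(R\partial_R)^k$. Define
\begin{equation}\label{eq:rho}
 \rho_p:=\begin{cases}\res_p,& m\in\Z_{\ge-n},\\
                      \fp_p,& m\notin\Z_{\ge-n}.\end{cases}
\end{equation}
In the first case $\fp_p$ takes the place of the missing term $j=m+n$ of the sum.
In the second case there is no logarithm. Hence in both cases
\begin{equation}\label{eq:classical}
 \rho_p=0\quad\Longrightarrow\quad
 I_p\text{ is a classical symbol of order $m+n$ in $R\ge1$.}
\end{equation}

\subsection{An explicit primitive}
Without the parameter $x$, the next statement is contained in
\cite[Sec.\ 2.4]{LN}; modulo smoothing symbols see \cite{FGLS}, \cite{Pay}. Our
proof applies two classical devices to the complete symbol. One is
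\'E.~Cartan's averaging over a compact connected group, cf.\ \cite{CE}. The other
is the radial integral of the Poincar\'e Lemma, which \cite{LN} uses for Schwartz
functions.

\begin{lemma}\label{l:div}
If $p\in\CS^m(U\times\R^n)$ and $\rho_p=0$, then
$p=\sum_{j=1}^n\partial_{\xi_j}q_j$ with $q_j\in\CS^{m+1}(U\times\R^n)$.
\end{lemma}

\begin{proof}
Let $dg$ be normalized Haar measure on $\SO(n)$. Since $n>1$, the smooth function
$\bar p(x,\xi):=\int_{\SO(n)}p(x,g\xi)\,dg$ is the mean of $p(x,\cdot)$ over the
sphere of radius $|\xi|$. Off the null set $\{\det(1+g)=0\}$ let $Y_g$ be the
principal logarithm of $g$. It is real, skew--symmetric, continuous in $g$, and
of norm at most $\pi$. We claim that $q=w-v$ will do, where
\[
 v(x,\xi):=\int_{\SO(n)}\int_0^1p(x,e^{tY_g}\xi)\,Y_g\xi\,dt\,dg,\qquad
 w(x,\xi):=\xi\int_0^1\bar p(x,t\xi)\,t^{n-1}dt.
\]
Both vector fields are smooth on $U\times\R^n$. Since $\tr Y_g=0$, the chain rule
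gives
\[
 \dv_\xi v=\int_{\SO(n)}\int_0^1\partial_t\bigl(p(x,e^{tY_g}\xi)\bigr)\,dt\,dg
   =\bar p-p,\qquad
 \dv_\xi w=\int_0^1\partial_t\bigl(t^n\bar p(x,t\xi)\bigr)\,dt=\bar p.
\]
Thus $\dv_\xi(w-v)=p$.

As $e^{tY_g}$ is orthogonal and $Y_g$ is bounded, the integrand of $v$ is
classical of order $m+1$, with all estimates uniform in $(t,g)$. So $v$ is
classical of order $m+1$. The same holds for $w$ by \eqref{eq:classical}, because
polar coordinates show that
\[
 w(x,\xi)=\frac{\xi}{|S^{n-1}|\,|\xi|^n}\;I_p(x,|\xi|).\qedhere
\]
\end{proof}

\section{Pseudodifferential operators and their densities}\label{s:op}

\subsection*{Conventions}
From now on $M$ is as in the introduction, and $\CL^m$ stands for $\CL^m(M)$.
Functions on $M$ are regarded as multiplication operators in $\CL^0$.

\subsection{The calculus}
We use the following standard facts, cf.\ \textsc{Shubin} \cite{Shu}. In a chart,
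$\Op(q)$ has the kernel
$(2\pi)^{-n}\int e^{i\langle x-y,\xi\rangle}q(x,\xi)\,d\xi$, so integration by
parts gives the exact identity
\begin{equation}\label{eq:xcomm}
 \Op(\partial_{\xi_j}q)=-i\,[x_j,\Op(q)].
\end{equation}
If $P\in\CL^\alpha$ and $B\in\CL^\beta$ have the homogeneous leading symbols $p$
and $b$, then $[P,B]\in\CL^{\alpha+\beta-1}$ and
\begin{equation}\label{eq:poisson}
 \sigma_{\alpha+\beta-1}([P,B])
 =\frac1i\sum_j\bigl(\partial_{\xi_j}p\,\partial_{x_j}b
                    -\partial_{x_j}p\,\partial_{\xi_j}b\bigr).
\end{equation}
Finally $\Lambda^s:=(1+\Delta)^{s/2}\in\CL^s$ for all $s\in\R$, where
$\Delta\ge0$ is the Laplacian.

\subsection{The residue trace and the canonical trace}
We recall how $\Res$ and $\TR$ are defined (\cite{Wod87b}, \cite{KV}; see also
\textsc{Lesch} \cite{Les}). Let $A\in\CL^m$. If $U$ is a chart and
$\psi\in C_c^\infty(U)$, then $\psi A\psi=\Op(p)$ with
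\[
 p(x,\xi)=e^{-i\langle x,\xi\rangle}
   \bigl(\psi A\psi\,e^{i\langle\cdot,\xi\rangle}\bigr)(x)\in\CS^m(U\times\R^n).
\]
There is a smooth density $\rho(A)$ on $M$ which, for all such $U$ and $\psi$,
equals $(2\pi)^{-n}\rho_p(x)\,|dx|$ on the interior of $\{\psi=1\}$. By definition,
\begin{equation}\label{eq:Phi}
 \Phi_m(A):=\int_M\rho(A)=\begin{cases}\Res(A),& m\in\Z_{\ge-n},\\
                                       \TR(A),& m\notin\Z_{\ge-n}.\end{cases}
\end{equation}
The case in \eqref{eq:rho} is always decided by the fixed number $m$, even if $A$
has lower order. Thus $\rho$ is linear on $\CL^m$. If $m\notin\Z_{\ge-n}$ and $A$
is smoothing, $\rho(A)$ is the restriction of the kernel of $A$ to the diagonal.

Note that $\Phi_m\ne0$. In the first case of \eqref{eq:Phi}, evaluate it on an
operator with leading symbol $|\xi|^{-n}$. In the second, evaluate it on the
orthogonal projection $\Pi$ onto the constant functions.

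\section{Sums of commutators and the classification}\label{s:comm}

\subsection{Operators with zero density}

\begin{prop}\label{p:fibre}
If $A\in\CL^m$ and $\rho(A)=0$, then $A\in[C^\infty(M),\CL^{m+1}]$.
\end{prop}

\begin{proof}
By a partition of unity it suffices to treat $\varphi A$, where
$\varphi\in C_c^\infty(U)$ and $U$ is a chart. Choose
$\psi,\chi\in C_c^\infty(U)$ with $\psi=1$ near $\operatorname{supp}\varphi$ and
$\chi=1$ near $\operatorname{supp}\psi$. Then
$\varphi A=[\psi,\varphi A]+\varphi A\psi$.

With $p$ the symbol of $\psi A\psi$ we have $\varphi A\psi=\Op(\varphi p)$ and
$\rho_{\varphi p}=\varphi\rho_p=0$. Lemma \ref{l:div} gives
$\varphi p=\sum_j\partial_{\xi_j}q_j$ with $q_j$ classical of order $m+1$. By
\eqref{eq:xcomm},
\[
 \varphi A\psi=\chi\Op(\varphi p)\chi=-i\sum_{j=1}^n[x_j,\chi\Op(q_j)\chi].
\]
Here $\chi\Op(q_j)\chi\in\CL^{m+1}$, and $x_j$ can be replaced by any smooth
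function on $M$ that agrees with it near $\operatorname{supp}\chi$.
\end{proof}

\subsection{Commutators with prescribed density}

\begin{prop}\label{p:base}
Let $m\in\R$ and let $f\in C^\infty(M)$ satisfy $\int_Mf\,\dvol=0$. Then there are
$P\in\CL^0$ and $B\in\CL^{m+1}$ such that $[P,B]\in\CL^m$ has the density
$\rho([P,B])=f\,\dvol$.
\end{prop}

\begin{proof}
Suppose $m\notin\Z_{\ge-n}$. The smoothing operator $Fu:=f\int_Mu\,\dvol$ has the
density $f\,\dvol$. Since $F\Pi=F$ and $\Pi F=0$, we have $F=[\Pi,-F]$.

Suppose $m\in\Z_{\ge-n}$. As $M$ is connected, $f=\dv X$ for a complex vector
field $X$. Choose $P\in\CL^0$ and $B\in\CL^{1-n}\subset\CL^{m+1}$ with the leading
symbols $i\,\xi(X)/|\xi|$ and $|\xi|^{1-n}$. At the centre of normal coordinates
the first $x$--derivatives of $|\xi|$ vanish, so there \eqref{eq:poisson} reads
\[
 \sigma_{-n}([P,B])=(n-1)\,|\xi|^{-n-2}\sum_{j,k}\xi_j\xi_k\,\partial_{x_j}X^k.
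\]
The mean of $\xi_j\xi_k$ over $S^{n-1}$ is $\delta_{jk}/n$. The centre being
arbitrary, we obtain
\[
 \rho([P,B])=\frac{|S^{n-1}|}{(2\pi)^n}\,\frac{n-1}{n}\,(\dv X)\,\dvol.
\]
The constant is non--zero since $n>1$, and we divide $B$ by it.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $A\in\CL^m$ with $\Phi_m(A)=0$. Proposition \ref{p:base} gives a commutator
$[P,B]$ with the same density as $A$, and Proposition \ref{p:fibre} applies to
$A-[P,B]$. This proves the first inclusion in
\begin{equation}\label{eq:key}
 \ker\Phi_m\subset[\CL^0,\CL^{m+1}]\subset[\CL^\alpha,\CL^\beta],
 \qquad\alpha+\beta=m+1.
\end{equation}
The second is an observation of Paycha \cite[Sec.\ 4.1]{LN}. To see it, factor
$B\in\CL^{m+1}$ as $B_1B_2$ with $B_1=\Lambda^\alpha\in\CL^\alpha$ and
$B_2=\Lambda^{-\alpha}B\in\CL^\beta$. Then for $P\in\CL^0$
\begin{equation}\label{eq:trade}
 [P,B]=[PB_1,B_2]-[B_1,B_2P].
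\end{equation}

1. By \eqref{eq:key}, a hypertrace $\tau$ on $\CL^a$ vanishes on
$\ker\Phi_{a-1}$. Since $\Phi_{a-1}\ne0$, there is a unique $\lambda$ with
$\tau=\lambda\Phi_{a-1}$ on $\CL^{a-1}$. Put $\Theta_a:=\Res$ if $a\in\Z_{>-n}$ and
$\Theta_a:=\TRb_a$ otherwise. By \eqref{eq:TRb} and \eqref{eq:Phi}, $\Theta_a$
restricts to $\Phi_{a-1}$ on $\CL^{a-1}$; for $a=-n$ this is the defining property
of $\Trt$. So $\tau-\lambda\Theta_a$ vanishes on $\CL^{a-1}=\ker\sigma_a$ for this
$\lambda$ and for no other. It therefore equals $T\circ\sigma_a$ for a unique $T$.

2. By \eqref{eq:key} with $\alpha=\beta=a$, a trace $\tau$ on $\CL^a$ equals
$\lambda\Phi_{2a-1}$ on $\CL^{2a-1}$ for a unique $\lambda$. The conditions
$2a-1\ge-n$ and $a\ge(1-n)/2$ coincide, so $\TRb_a$ restricts to $\Phi_{2a-1}$ on
$\CL^{2a-1}=\ker\pi_a$. We conclude as in part 1. \qed

\begin{remark}\label{r:cont}
In \cite{LN} the functional $T$ in \eqref{eq:main1} is called a distribution.
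Every linear $T$ yields a hypertrace $T\circ\sigma_a$, so $T$ need not be
continuous unless $\tau$ is. Suppose that $\tau$ is continuous in the Fr\'echet
topology of $\CL^a$, and for $a=-n$ that $\Trt$ was chosen continuous. Then $T$ is
continuous, being the composition of $\tau-\lambda\Theta_a$ with a continuous
right inverse of $\sigma_a$.
\end{remark}

\subsection{Pretraces and the converse}
For completeness we also recover the statements of \cite{LN} that accompany the
theorem. Here we use the known trace properties: $\Res[A,B]=0$ when the orders of
$A$ and $B$ have an integral sum \cite{Wod87b}, and $\TR[A,B]=0$ when they do not
\cite{KV}.

\begin{cor}\label{c:conv}
For all real $\alpha,\beta$ we have
$[\CL^\alpha,\CL^\beta]=\ker\Phi_{\alpha+\beta-1}$. In particular, pretraces and
hypertraces coincide, every functional \eqref{eq:main1} is a hypertrace, and every
functional \eqref{eq:main2} is a trace.
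\end{cor}

\begin{proof}
By \eqref{eq:key} and the trace properties, it remains to show $\Tr[A,B]=0$ for
$A\in\CL^\alpha$, $B\in\CL^\beta$ with $\alpha+\beta\le-n$. The commutator is of
trace class, and we use a standard eigenbasis argument, cf.\ \textsc{Helton} and
\textsc{Howe} \cite{HH}. By symmetry assume $\beta<0$. By linearity assume
$B=\Lambda^{\beta/2}S\Lambda^{\beta/2}$ with $S=S^*\in\CL^0$ and $S\ge1$. Then $B$
is compact, positive and injective, so $L^2(M)$ has an orthonormal basis of
eigenvectors $e_k$ of $B$ with positive eigenvalues. They are smooth because
$\beta<0$, and
$\langle[A,B]e_k,e_k\rangle=\langle ABe_k,e_k\rangle-\langle Ae_k,Be_k\rangle=0$
for all $k$.
\end{proof}

\section{Operators on vector bundles}\label{s:vb}

The bundle case follows from the scalar one by the Morita argument of
\cite[Sec.\ 5]{LN}, which we give in condensed form. Let $E\to M$ be a complex
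vector bundle of rank $r\ge1$. Writing $E$ as a summand of a trivial bundle gives
finitely many bundle maps $s_k:M\times\C\to E$ and $s^k:E\to M\times\C$ with
$\sum_ks_ks^k=\mathrm{id}_E$. Taking the fibre trace $\tr_E$ gives
$\sum_ks^ks_k=r$. Define
\[
 t:\CL^a(M,E)\to\CL^a,\qquad t(A):=\sum_ks^kAs_k.
\]
Then $\sigma_a\circ t=\tr_E\circ\,\sigma_a$, and $\Res\circ\,t$ and $\TR\circ\,t$
are the usual residue trace and canonical trace for $E$.

\begin{cor}
\textup{1.} Each hypertrace on $\CL^a(M,E)$, $a\in\R$, equals
$T\circ\tr_E\circ\,\sigma_a+\lambda\,\Theta_a\circ t$ for a unique pair
$\lambda\in\C$, $T\in C^\infty(S^*M)^*$.

\textup{2.} Let $a\in\Z_{\le0}$ and fix a linear projection $\kappa$ of
$\CL^a(M,E)$ onto $\CL^{2a}(M,E)$. Each trace on $\CL^a(M,E)$ is uniquely of the
form $\lambda\,\TRb_a\circ t+T\circ\tr_E\circ\,\sigma_{2a}\circ\kappa+L$, with
$\lambda,T$ as above and $L$ a linear functional vanishing on $\CL^{2a}(M,E)$.
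\end{cor}

\begin{proof}
1. Given a hypertrace $\tau$, put $\tau_0(B):=r^{-1}\sum_k\tau(s_kBs^k)$ for
$B\in\CL^a$. This is a hypertrace, since for $P\in\CL^0$
\[
 r^2\tau_0([P,B])=\sum_{k,l}\tau\bigl([s_kPs^l,s_lBs^k]\bigr)=0.
\]
Moreover, for $A\in\CL^a(M,E)$,
\[
 r\,\tau_0(t(A))=\sum_{k,l}\tau(s_ks^lA\,s_ls^k)
 =\sum_{k,l}\tau(A\,s_ls^ks_ks^l)=r\,\tau(A).
\]
Now apply Theorem \ref{t:main} to $\tau_0$. Uniqueness holds because
$\Phi_{a-1}\circ t\ne0$ and $\tr_E\circ\,\sigma_a$ is onto.

2. Identity \eqref{eq:trade}, with $\Lambda$ built from a Laplacian on $E$, shows
that a trace restricts to a hypertrace on $\CL^{2a}(M,E)$. Apply part 1 there, and
note that $\TRb_a$ restricts to $\Theta_{2a}$ on $\CL^{2a}$.
\end{proof}

\end{document}
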